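\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[noend,ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\eps}{\varepsilon}
\newcommand{\REAL}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\redundant}{\textnormal{\textsc{Redundant-Line}}}
\newcommand{\layer}{\textnormal{\textsc{Layer}}}
\newcommand{\coreset}{\textnormal{\textsc{Coreset}}}

\title{Coresets for $k$-Clustering of Lines via a Knockout Tournament}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{$k$-median for lines} problem we are given $n$ lines in $\REAL^d$ and look for $k$ points that are close to them on average. Marom and Feldman (2019) showed that a weighted subset of the lines, whose size is polylogarithmic in $n$, preserves the cost of every $k$ points up to a factor of $1\pm\eps$, and that such a \emph{coreset} can be found in near-linear time.

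We give a short proof of this theorem that uses no approximate solution and no sensitivity bounds. A knockout tournament shows that among any $k2^k+2$ lines there is one that is never much farther from $k$ centers than the farthest of the others. The rest is plain random sampling.

The proof also gives better bounds. Coresets of $d2^{O(k)}\log(n)/\eps^2$ lines exist, and one that is larger by a factor of $O(\log\log n)$ can be found in $nd2^{O(k)}$ time with constant probability. We show that the exponential dependence on $k$ is necessary. It appears in the original abstract and proof, but is missing from the printed theorem.
\end{abstract}

\section{Introduction}

\subsection{Background}
A record with one unknown entry is a line in $\REAL^d$, and so is the set of locations that a camera maps to one pixel. To cluster such data is to find $k$ centers (points) such that a typical input line passes near one of them. A coreset allows any algorithm for this task to run on a small weighted sample instead of the whole input.

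The difficulty is that distances between lines do not satisfy the triangle inequality. Two lines may intersect although one passes through a center and the other is very far from it. Angles between lines do satisfy the triangle inequality, and our proof works mostly with angles.

\subsection{Related Work}
Marom and Feldman~\cite{MF} gave the first coreset for this problem. They compute a bi-criteria approximation by the robust median framework of Feldman and Langberg~\cite{FL}, translate each line to its nearest approximate center, and map the translated lines to points on a sphere. The sensitivities of these points are bounded by the theorem of Feldman and Schulman on weighted centers~\cite{FS}, which contributes the factor $k^{O(k)}\log n$. The bounds are then transferred back to the lines and passed to the sensitivity sampling theorem. Lotan, Shayda and Feldman~\cite{LSF} extended the result to sets of lines, by a reduction to clustering of colored points.

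Varadarajan and Xiao~\cite{VX} bound sensitivities by repeatedly removing a coreset for the \emph{maximum} distance. Braverman et al.~\cite{BJKW} combined this method with a dynamic data structure to handle missing values, which covers axis-parallel lines. Table~\ref{tab} compares the bounds.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Input} & \textbf{Coreset Size} & \textbf{Running Time} & \textbf{Paper}\\ \hline
lines & $d^2k^{O(k)}\log^2(n)\log(d\log n)/\eps^2$ & $O(d^2n\log (n)k\log k)+ndk^{O(k)}$ & \cite{MF}\\ \hline
axis-parallel lines & $(kd\log(n)/\eps)^{O(1)}$ & near-linear & \cite{BJKW}\\ \hline
sets of lines & $O(\log^2 n)$, other parameters fixed & $O(n\log n)$ & \cite{LSF}\\ \hline
lines & $2^{O(k)}\log(n)(d+\log\log n)/\eps^2$ & $nd2^{O(k)}$ & here\\ \hline
\end{tabular}
\caption{\textbf{Coreset constructions for unweighted input and constant probability of failure.} The first row is the bound that the proof in~\cite{MF} yields; see Section~\ref{sec:result}.}
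\label{tab}
\end{table}

Several ideas below are borrowed. Treating position and direction separately, and taking candidate centers from pairs of lines, come from~\cite{MF}. Passing to a smallest ball that captures a $1/k$ fraction of the input comes from~\cite{FS}. Deriving coresets for sums from a statement on maxima is the idea of~\cite{VX}. Sets with no redundant element are close to the comatchings of~\cite{Kluk}. The leave-one-out count is the sampling lemma of Clarkson~\cite{Cla} and G\"artner and Welzl~\cite{GW}, which Cohen et al.~\cite{Coh} use in a similar way for leverage scores. Sampling separately from each part of a partition goes back at least to Chen~\cite{Chen}, and the count of wins in our tournament is the familiar analysis of union by rank. To our knowledge, the tournament argument (Lemma~\ref{lem:red}) and the $2^{O(k)}$ bound are new.

\subsection{Main Contribution}
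We prove the coreset theorem of~\cite{MF} in three steps.
\begin{enumerate}
\item Among any $k2^k+2$ lines, one is redundant (Section~\ref{sec:red}). The proof uses the triangle inequality and the pigeonhole principle.
\item Hence a small random sample identifies a \emph{layer}: half of the input, in which a line can be far from the centers only if a $2^{-O(k)}$ fraction of the input is nearly as far (Section~\ref{sec:layer}).
\item Removing $O(\log n)$ layers, and taking a uniform sample of each, gives a coreset (Section~\ref{sec:coreset}).
\end{enumerate}
The bi-criteria approximation, the robust medians, the theorem on weighted centers and the sensitivity framework are no longer needed. We quote only Hoeffding's inequality, Warren's bound and the classical sampling theorem for range spaces. The last two underlie the original proof as well.

\section{Problem Statement}

\subsection{Preliminaries}
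Throughout, $n,d\ge2$ and $k\ge1$ are integers, and $z\ge1$ is real. A \emph{query} is a non-empty set $C\subseteq\REAL^d$ of at most $k$ points, called centers. We denote by $D(\ell,x)$ the Euclidean distance from a line $\ell$ to a point $x$, and let $D(\ell,C)=\min_{c\in C}D(\ell,c)$.

For lines $a,b$ let $\theta(a,b)$ be the sine of the angle between their directions. It satisfies the triangle inequality, since it equals $\norm{vv^T-v'v'^T}_F/\sqrt2$ for unit directions $v,v'$ of $a,b$.

\begin{definition}[weighted set]
A weighted set $(L,w)$ is a finite set $L$ of lines with weights $w:L\to(0,\infty)$. For $X\subseteq L$ let $w(X)=\sum_{\ell\in X}w(\ell)$. To \emph{draw} a line from $X$ is to pick $\ell\in X$ with probability $w(\ell)/w(X)$, independently of all other draws. We split $L$ into as few \emph{classes} as possible so that the weights in a class differ by a factor of at most $2$, and denote the number of classes by $\Lambda$.
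\end{definition}

Thus $\Lambda=1$ for unweighted input, and $\Lambda\le1+\log_2(\max w/\min w)$ in general. Running times count arithmetic operations. We assume that the classes are given; otherwise sorting finds them in $O(n\log n)$ time. A draw from $X$ takes constant time after $O(|X|)$ preprocessing, by the alias method.

\begin{definition}[$\eps$-coreset]
Let $\cost(L,w,C)=\sum_{\ell\in L}w(\ell)D(\ell,C)^z$. A weighted set $(S,u)$ with $S\subseteq L$ is an $\eps$-coreset of $(L,w)$ if, for every query $C$,
\[
|\cost(S,u,C)-\cost(L,w,C)|\le\eps\cdot\cost(L,w,C).
\]
\end{definition}
The cases $z=1$ and $z=2$ are the $k$-median and the $k$-means of lines.

\subsection{Problem Statement and Theoretical Result}\label{sec:result}
The goal is to compute a small $\eps$-coreset in near-linear time.

\begin{theorem}[coreset for lines]\label{thm:main}
Let $(L,w)$ be a weighted set of $n$ lines in $\REAL^d$, let $\eps,\delta\in(0,1)$, and let $h=\Lambda\lceil\log_2(2n)\rceil$. Let $(S,u)$ be the output of $\coreset(L,w,\eps,\delta)$; see Algorithm~\ref{alg:coreset}. Then the following hold.
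\begin{enumerate}
\item[(i)] (Correctness) With probability at least $1-\delta$, $(S,u)$ is an $\eps$-coreset of $(L,w)$.
\item[(ii)] (Size) $|S|\le 2^{O(k+z)}\,h\,(d+\log(h/\delta))/\eps^2$.
\item[(iii)] (Time) The running time is $nd2^{O(k)}$ in expectation, and $(n+h\log^2(h/\delta))\,d2^{O(k)}$ in the worst case.
\item[(iv)] (Existence) $(L,w)$ has an $\eps$-coreset of at most $d2^{O(k+z)}h/\eps^2$ lines.
\end{enumerate}
\end{theorem}

\paragraph{Comparison with the original statement.}
The abstract of~\cite{MF} announces coresets of size $dk^{O(k)}\log(n)/\eps^2$, which follows from~(iv). The main theorem, in Sections~2.2 and~4.4 of the thesis version, states the running time in Table~\ref{tab} and the size
\begin{equation}\label{eq:printed}
\big(cd^2k\log^2(k)\log^2(n)+\log(1/\delta)\big)/\eps^2 .
\end{equation}
Its proof, however, bounds the total sensitivity of an unweighted input by $\sigma=dk^{O(k)}\log^2n$, and the sampling theorem quoted there then gives the size
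\begin{equation}\label{eq:proved}
O\big(\sigma\,(dk\log (k)\log\sigma+\log(1/\delta))/\eps^2\big).
\end{equation}
The bound~\eqref{eq:printed} is false as printed, and Section~\ref{sec:lower} shows that three corrections are forced. The size must be exponential in $k$, it must depend on the weights, and for independent sampling the coefficient of $\log(1/\delta)$ must grow with $k$.

For unweighted input $h=O(\log n)$, so (ii) improves on~\eqref{eq:proved}, and (iii) improves on the original running time. For $\delta<\exp(-n^{1/3})$ the latter comparison is in expectation. A variant at the end of Section~\ref{sec:coreset} makes it hold in the worst case for these $\delta$ too.

\section{Algorithms}
All the algorithms have access to $k$ and $z$, and we let
\[
s=k2^k+1,\qquad N=32s,\qquad \alpha=31^2 .
\]
We fix an order on $L$, and break all ties by a fixed rule.

\paragraph{Overview of Algorithm~\ref{alg:red}.}
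The input is a set of only $s+1$ lines, so exhaustive search is affordable. Lines 1--2 find $2^k+1$ lines that meet a small ball. In Lines 3--6 these lines play a knockout tournament, in which the next match is always between the two most nearly parallel survivors. The champion is returned.

\begin{algorithm}[h]
\DontPrintSemicolon
\caption{$\redundant(T)$}\label{alg:red}
\KwIn{A set $T$ of $s+1$ lines.}
\KwOut{A line $p\in T$ that satisfies Lemma~\ref{lem:red}.}
For all distinct $a,b\in T$, let $q(a,b)$ be the midpoint of a shortest segment from $a$ to $b$\;
Choose one of these points $q$, and a set $A\subseteq T$ of $2^k+1$ lines, so as to minimize $\rho:=\max_{\ell\in A}D(\ell,q)$\;
Make every line of $A$ active, with zero wins\;
\While{at least two lines are active}{
  Let $a,b$ be two active lines that minimize $\theta(a,b)$, named so that $a$ has at least as many wins as $b$\;
  $a$ \emph{beats} $b$: give $a$ one more win, and make $b$ inactive\;
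}
\Return the last active line $p$\;
\end{algorithm}

\begin{definition}[absorption]
The \emph{kernel} of $T\subseteq L$ is what remains after the following process: while $|T|>s$, apply $\redundant$ to the first $s+1$ lines of $T$ and delete the returned line from $T$. A set $R\subseteq L$ \emph{absorbs} a line $\ell\in L$ if $\ell\in R$, or if $\ell$ is not in the kernel of $R\cup\{\ell\}$.
\end{definition}

\paragraph{Overview of Algorithm~\ref{alg:layer}.}
We look for a small set $R$ that absorbs most of the input and is itself absorbed by most random samples. Line 2 proposes a candidate, and Line 3 tests both properties together. Only an accepted candidate is compared with the whole input, which keeps the running time linear.

\begin{algorithm}[h]
\DontPrintSemicolon
\caption{$\layer(X,w,t)$}\label{alg:layer}
\KwIn{A non-empty set $X\subseteq L$, the weights $w$, and an integer $t\ge1$.}
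\KwOut{A set $Y\subseteq X$ that satisfies Lemma~\ref{lem:layer}.}
\For{$t$ iterations}{
  Let $R$ be the set obtained by $N$ draws from $X$\;
  Run $t$ trials. In each, draw a line $\ell$ from $X$, and form a set $G$ by $N^2$ more draws from $X$. The trial \emph{fails} unless $R$ absorbs $\ell$ and $G$ absorbs every line of $R$\;
  \If{at most $t/4$ trials failed}{\Return $Y:=\{\ell\in X\mid R\text{ absorbs }\ell\}$\;}
}
\Return $\emptyset$\;
\end{algorithm}

\paragraph{Overview of Algorithm~\ref{alg:coreset}.}
Each class is handled separately. A round of the inner loop removes at least half of the remaining weight and replaces it by $m$ equally weighted random lines. The last few lines are kept as they are. In Line 1, $c\ge1$ is a sufficiently large absolute constant.

\begin{algorithm}[h]
\DontPrintSemicolon
\caption{$\coreset(L,w,\eps,\delta)$}\label{alg:coreset}
\KwIn{A weighted set $(L,w)$ and $\eps,\delta\in(0,1)$.}
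\KwOut{A weighted set $(S,u)$ that satisfies Theorem~\ref{thm:main}.}
$\eta:=\eps/(2N^2\alpha^z)$,\quad $t:=\lceil8\ln(10h/\delta)\rceil$,\quad $m:=\lceil c\,(dk\log(2k)+t)/\eta^2\rceil$,\quad $u:=0$\;
\For{every class $X$ of $L$}{
  \While{$|X|>m$}{
    $Y:=\layer(X,w,t)$; if $w(Y)<w(X)/2$, stop and return the empty set\;
    Repeat $m$ times: draw a line $\ell$ from $Y$ and add $w(Y)/m$ to $u(\ell)$\;
    $X:=X\setminus Y$\;
  }
  $u(\ell):=w(\ell)$ for every $\ell\in X$\;
}
\Return $(S,u)$, where $S:=\{\ell\in L\mid u(\ell)>0\}$\;
\end{algorithm}

\section{Analysis}

\subsection{Algorithm~\ref{alg:red}: Redundant-Line}\label{sec:red}
The following lemma is our substitute for the triangle inequality.

\begin{lemma}[three lines]\label{lem:three}
Let $p,a,b$ be lines with $\theta(p,a)\le\theta(a,b)$. Suppose that $a$ and $b$ are within distance $r$ of a point $x$, and that all three lines are within distance $\rho$ of a point $y$. Then $D(p,x)\le3r+4\rho$.
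\end{lemma}
\begin{proof}
We may assume $x\ne y$. Let $g$ be the line through $x$ and $y$. For any line $\ell$, the perpendicular vectors from $\ell$ to $x$ and from $\ell$ to $y$ differ by the component of $x-y$ that is orthogonal to $\ell$. Hence each of the three lengths
\[
D(\ell,x),\qquad D(\ell,y),\qquad \norm{x-y}\,\theta(\ell,g)
\]
is at most the sum of the other two. In particular, $\theta(a,g)$ and $\theta(b,g)$ are at most $(r+\rho)/\norm{x-y}$. Since
\[
\theta(p,g)\le\theta(p,a)+\theta(a,g)\le\theta(a,b)+\theta(a,g)\le2\theta(a,g)+\theta(b,g),
\]
we get $D(p,x)\le D(p,y)+\norm{x-y}\,\theta(p,g)\le\rho+3(r+\rho)$.
\end{proof}

\begin{lemma}[redundant line]\label{lem:red}
Let $T$ be a set of $k2^k+2$ lines, and let $p$ be the output of $\redundant(T)$. Then for every query $C$,
\[
D(p,C)\le31\max_{\ell\in T\setminus\{p\}}D(\ell,C).
\]
Moreover, $p$ is computed in $O(ds^3)$ time.
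\end{lemma}
\begin{proof}
Let $r$ be the maximum on the right hand side, and let $q,A,\rho$ be as in Line 2.

\emph{The ball is small.} Since $|T\setminus\{p\}|=k2^k+1$, some center $y\in C$ is within distance $r$ of all the lines in a set $A'\subseteq T$ of size $2^k+1$. Let $a,b$ be distinct lines of $A'$ that maximize $\theta(a,b)$. They are at distance at most $2r$ from each other, so both are within distance $r$ of $x=q(a,b)$. By Lemma~\ref{lem:three}, every line of $A'$ is within distance $3r+4r$ of $x$. The minimality of $\rho$ gives $\rho\le7r$.

\emph{The champion has at least $k+1$ wins.} Consider the sum of $2^{\mathrm{wins}(\ell)}$ over the active lines $\ell$. It starts at $2^k+1$. It never decreases, since a match doubles the larger of two terms and deletes the smaller. At the end it equals $2^{\mathrm{wins}(p)}$, so $\mathrm{wins}(p)\ge k+1$.

\emph{Two losers share a center.} Among the lines that $p$ has beaten there are therefore two, $a$ and $b$, within distance $r$ of the same center $x\in C$. Say that $a$ was beaten first. At that moment $b$ was still active and $\{p,a\}$ was a closest active pair, so $\theta(p,a)\le\theta(a,b)$. The lines $p,a,b$ belong to $A$, so Lemma~\ref{lem:three} with $y=q$ gives $D(p,x)\le3r+4\rho\le31r$.

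\paragraph{Running time.} There are $O(s^2)$ points $q(a,b)$, and the nearest $2^k+1$ lines to each are selected in $O(ds)$ time. There are fewer than $s$ matches, each found in $O(ds^2)$ time.
\end{proof}

\begin{corollary}\label{cor:abs}
\emph{(a)} If $R$ absorbs $\ell$, then $D(\ell,C)\le31\max_{\ell'\in R}D(\ell',C)$ for every query $C$.

\emph{(b)} If $R$ is obtained by $j$ draws from a set $X$, and $\ell$ by one more, then the probability that $R$ does not absorb $\ell$ is at most $s/(j+1)$.
\end{corollary}
\begin{proof}
(a) Either $\ell\in R$, or $\ell$ was returned by $\redundant$ on a subset of $R\cup\{\ell\}$ and Lemma~\ref{lem:red} applies.

(b) A draw that is not absorbed by the set of the other $j$ draws occurs only once, and lies in the kernel of the set of all the draws. The kernel has at most $s$ lines, so there are at most $s$ such draws. By symmetry, each of the $j+1$ draws is equally likely to be one of them.
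\end{proof}

\subsection{Algorithm~\ref{alg:layer}: Layer}\label{sec:layer}
For a query $C$ and $r\ge0$, let $F(C,r)=\{\ell\in L\mid D(\ell,C)>r\}$ be the set of far lines.

\begin{definition}[layer]
A set $Y\subseteq X$ is a \emph{layer} of $X$ if $w(Y)\ge w(X)/2$ and, for every query $C$ and $r\ge0$,
\begin{equation}\label{eq:layer}
Y\cap F(C,r)\ne\emptyset\quad\Longrightarrow\quad w(X)\le2N^2\,w\big(X\cap F(C,r/\alpha)\big).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:layer}
With probability at least $1-5e^{-t/8}$, the output of $\layer(X,w,t)$ is a layer of $X$. The running time is $(|X|+t)\,d2^{O(k)}$ in expectation and $(|X|+t^2)\,d2^{O(k)}$ in the worst case.
\end{lemma}
\begin{proof}
For a fixed candidate $R$, let $f(R)$ be the probability that a trial fails.

Suppose that $f(R)\le1/2$. We claim that the set $Y$ of lines of $X$ that $R$ absorbs is a layer. A drawn line lies in $Y$ with probability at least $1/2$, so $w(Y)\ge w(X)/2$. Now let $Y$ meet $F(C,r)$. By Corollary~\ref{cor:abs}(a), $R$ meets $F(C,r/31)$, and so every $G$ that absorbs all the lines of $R$ meets $F(C,r/\alpha)$. Thus $N^2$ draws from $X$ meet $F(C,r/\alpha)$ with probability at least $1/2$, and the union bound gives~\eqref{eq:layer}.

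It remains to show that such an $R$ is accepted. By Corollary~\ref{cor:abs}(b),
\[
\E f(R)\le\frac sN+N\cdot\frac s{N^2}=\frac1{16}.
\]
By Markov's inequality, $f(R)\le1/8$ with probability at least $1/2$. In this case, again by Markov's inequality, $R$ is accepted in Line 4 with probability at least $1/2$. So each iteration accepts with probability at least $1/4$. The expected number of iterations is therefore at most $4$, and the probability that none accepts is at most $(3/4)^t\le e^{-t/8}$. By Hoeffding's inequality, a candidate with $f(R)>1/2$ is accepted with probability at most $e^{-t/8}$. Hence the probability that some such candidate is accepted is at most $4e^{-t/8}$.

\paragraph{Running time.} An absorption test makes at most $N^2$ calls to $\redundant$, and so takes $d2^{O(k)}$ time. An iteration makes at most $t(N+1)$ tests, and Line 5 makes $|X|$.
\end{proof}

\subsection{Algorithm~\ref{alg:coreset}: Computing Coresets from Layers}\label{sec:coreset}
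We use the classical sampling theorem for range spaces.

\begin{theorem}[\cite{Tal,LLS}]\label{thm:vc}
There is an absolute constant $c_0$ with the following property. Let $\mathcal F$ be a family of subsets of a finite probability space, of VC-dimension at most $V$, where $V\ge1$, and let $\eta,\delta'\in(0,1)$. Take at least $c_0(V+\ln(1/\delta'))/\eta^2$ independent samples. Then, with probability at least $1-\delta'$, for every $F\in\mathcal F$ the fraction of the samples that lie in $F$ is within $\eta$ of the probability of $F$.
\end{theorem}

\paragraph{Bound on the VC-dimension.}
It is standard that the family of the sets $F(C,r)$ has VC-dimension $O(dk\log(2k))$. Indeed, the intersection of $F(C,r)$ with $j$ given lines is determined by the signs of the $kj$ quadratic polynomials $D(\ell,c_i)^2-r^2$ in the $v=dk+1$ real variables $(c_1,\dots,c_k,r)$. Increasing $r$ slightly makes all the signs non-zero and does not change the intersection. For $j\ge v$, Warren's theorem~\cite{War} bounds the number of such sign patterns by $(8ekj/v)^v$. This is less than $2^j$ unless $j=O(v\log(2k))$.

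\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Size and running time.} Each completed round halves $w(X)$ or better. The weights in a class differ by a factor of at most $2$, so after $j$ rounds on a class of $n_0$ lines we have $|X|\le2^{1-j}n_0$. Since $m\ge2$, there are at most $\lceil\log_2n\rceil$ rounds per class. Therefore $|S|\le hm$, which is~(ii). The sum of $|X|$ over all the rounds is at most $4n$, and in each round $t\le m<|X|$. So (iii) follows from Lemma~\ref{lem:layer}.

\paragraph{Correctness.} Apply Lemma~\ref{lem:layer}, and Theorem~\ref{thm:vc} with $\delta'=\delta/(2h)$, to each of the at most $h$ rounds. With probability at least $1-\delta$, in every round $Y$ is a layer of $X$ and
\begin{equation}\label{eq:sample}
\big|u(Y\cap F(C,r))-w(Y\cap F(C,r))\big|\le\eta\,w(Y)\qquad\text{for all $C$ and $r$.}
\end{equation}
We show that $(S,u)$ is then an $\eps$-coreset. Costs add over the classes, so we may assume that $L$ is a single class. Let $X_j,Y_j$ be the sets $X,Y$ in Line 4 of round $j$.

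Fix $C$ and $r$. The weights $u$ and $w$ agree outside the layers, so only layers that meet $F(C,r)$ contribute to $u(F(C,r))-w(F(C,r))$. If there is no such layer, this difference is zero. Otherwise let $Y_j$ be the first one. The layers $Y_j,Y_{j+1},\dots$ are disjoint subsets of $X_j$, so by~\eqref{eq:sample} the difference is at most $\eta\,w(X_j)$ in absolute value. By~\eqref{eq:layer}, in both cases
\[
\big|u(F(C,r))-w(F(C,r))\big|\le2N^2\eta\;w(F(C,r/\alpha)).
\]
Now $\cost(L,w,C)=\int_0^\infty w(F(C,r))\,zr^{z-1}\,dr$, and likewise for $u$. Integrating the last inequality gives
\[
|\cost(S,u,C)-\cost(L,w,C)|\le2N^2\eta\,\alpha^z\,\cost(L,w,C)=\eps\cdot\cost(L,w,C),
\]
which proves~(i).

\paragraph{Existence.} Run the algorithm with $t=16$ in Line 1. In each round, a layer and a sample that satisfies~\eqref{eq:sample} are obtained with positive probability, so we can choose them. The result is an $\eps$-coreset of at most $hm\le d2^{O(k+z)}h/\eps^2$ lines, which proves~(iv).
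\end{proof}

\paragraph{Worst-case time for very small $\delta$.}
For unweighted input, the term $h\log^2(h/\delta)$ in~(iii) matters only if $\delta<\exp(-n^{1/3})$. It can be removed by testing the candidates in phases, following the biased coin algorithm of Grossman and Moshkovitz~\cite{GM}.

Let $J=\lceil\log_2t\rceil$, and let a \emph{batch} be $KJ^2$ fresh trials, for a large constant $K$. Phase $i=0,\dots,J$ runs $2^i$ batches, and rejects $R$ if the fraction of failures exceeds $1/4+i/(8J)$. A candidate that passes all the phases is accepted. Say that phase $i$ \emph{errs} if its fraction differs from $f(R)$ by more than $1/(16J)$. By Hoeffding's inequality this has probability at most $2\exp(-2^iK/128)$.

A rejection in phase $0$ requires $f(R)>1/8$ or an error, and a rejection in phase $i\ge1$ requires an error in phase $i-1$ or $i$. So, for large $K$, the number $\tau$ of batches spent on a random candidate satisfies $\E[e^{\tau/8}\mathbf 1_{\mathrm{rejected}}]\le3/4$. The number $Z$ of batches spent on rejected candidates before the first acceptance then satisfies $\E e^{Z/8}\le\sum_{j\ge0}(3/4)^j=4$. We give up once $Z>t$, which has probability at most $4e^{-t/8}$. Accepting a candidate with $f(R)>1/2$ requires an error in phase $J$, which has overall probability at most $8e^{-tK/128}\le e^{-t/8}$.

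Thus the success probability of Lemma~\ref{lem:layer} is achieved with $O(t\log^2t)$ trials in the worst case. If Algorithm~\ref{alg:coreset} also leaves its inner loop once $|X|\le t\log^2t$, its worst-case time is $nd2^{O(k)}$ for every $\delta$. The size grows by at most $\min\{n,t\log^2t\}=O(\log^2(n)\log(e/\delta))$, and so stays within~\eqref{eq:proved}.

\section{Lower Bounds}\label{sec:lower}
This section justifies the corrections to~\eqref{eq:printed}, and is not used in the proof of Theorem~\ref{thm:main}. Parts (a) and (b) are analogues for lines of Har-Peled's lower bounds for weighted centers~\cite{HP}.

\begin{observation}\label{obs:lower}
Let $d=2$, $z=1$ and $\eps=1/2$.
\begin{enumerate}
\item[(a)] There are $2^k$ lines of unit weight such that every $\eps$-coreset contains all of them.
\item[(b)] For $k=2$, there are $n$ weighted lines such that every $\eps$-coreset contains all of them, and $n$ lines of unit weight such that every $\eps$-coreset has at least $\lfloor\log_5n\rfloor$ lines.
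\item[(c)] There are $k+1$ lines such that, for any distribution on them, at least $k\ln(1/\delta)$ independent samples are needed to obtain an $\eps$-coreset with probability $1-\delta$.
\end{enumerate}
\end{observation}
In these cases~\eqref{eq:printed} would give, respectively, $O(k^3\log^2k)$ lines, $O(\log^2n)$ lines, and $4\log(1/\delta)+k^{O(1)}$ samples.

\begin{proof}
A query can be padded to exactly $k$ centers by points that are far from all the lines. For $x\in[0,1]$ let $\ell_x$ be the line of slope $x$ through the origin. For $\gamma>0$,
\[
D(\ell_x,(\gamma,\gamma y))=\frac{\gamma|x-y|}{\sqrt{1+x^2}},\qquad D(\ell_x,(0,1))=\frac1{\sqrt{1+x^2}} .
\]
For an input that consists of such lines, the query $\{(0,1)\}$ shows that every $\eps$-coreset has $u(S)\le3w(L)$. Below, $\lambda>0$ is sufficiently small.

(a) Take the slopes $x_\beta=\sum_{i=1}^k\beta_i\lambda^i$ for $\beta\in\{0,1\}^k$. Fix $\beta$, let $y_i$ be the slope obtained by flipping its $i$th bit, and let $C$ consist of the points $c_i=\lambda^{-i}(1,y_i)$. The line of $\beta$ is at distance at least $1/\sqrt2$ from $C$. If $\beta'$ first differs from $\beta$ in bit $i$, then $|x_{\beta'}-y_i|\le2\lambda^{i+1}$, so the line of $\beta'$ is within distance $2\lambda$ of $c_i$. A coreset that omits the line of $\beta$ would have cost at most $6\lambda2^k$, which is less than half of the true cost.

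(b) Take the slopes $\lambda^i$ for $i=1,\dots,n$, with weights $w_i$, and let $u_i\ge0$ be their weights in a coreset. The distance from line $i$ to $\{(0,1),(\lambda^{-j},0)\}$ is within $\lambda$ of $1$ if $i\le j$, and is at most $\lambda$ if $i>j$. Hence, for every $j$,
\[
0.4\sum_{i\le j}w_i\ \le\ \sum_{i\le j}u_i\ \le\ 1.6\sum_{i\le j}w_i .
\]
So the coreset must gain a line whenever $\sum_{i\le j}w_i$ grows by a factor of $5$. Take $w_i=5^i$ for the first claim and $w_i=1$ for the second.

(c) Take $k+1$ parallel lines. Each of them is needed, since the centers may lie on the other $k$. The least likely line is missed by $m$ samples with probability at least $(k/(k+1))^m\ge e^{-m/k}$.
\end{proof}

\section{Conclusions and Future Work}
The coreset theorem for lines follows from one fact about $k2^k+2$ lines, together with ordinary sampling. By Theorem~\ref{thm:main}(iv) and Observation~\ref{obs:lower}, the optimal size for unweighted input is $\Theta(\log n)$ for fixed $d$, $k\ge2$ and $\eps\le1/2$, and the factor $2^{O(k)}$ cannot be replaced by $2^{o(k)}$. Our constants are large and we have not tried to optimize them. In particular, the base of the exponent is $16$ in the upper bound and $2$ in the lower bound. Sections~\ref{sec:layer} and~\ref{sec:coreset} use only Lemma~\ref{lem:red} and a bound on the VC-dimension, so it is natural to ask which other clustering problems have a redundant element in every sufficiently large set.

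\end{document}
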